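\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ls}{\lesssim}
\newcommand{\app}{\mathrm{app}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sq}{\mathsf q}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\dive}{div}

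\begin{document}
\title[Sharp quasi-neutral limit of the NPNS system]{Sharp quasi-neutral limit of the Nernst-Planck-Navier-Stokes system with general Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the quasi-neutral limit of the Nernst-Planck-Navier-Stokes system in a smooth bounded domain of $\mathbb R^d$, $d=2,3$, for any number of ionic species and arbitrary positive Dirichlet data, which may produce Debye layers of any amplitude. Finite energy weak solutions converge as long as the limit solution is regular, at the optimal rate $\ve^{1/2}$. If the concentrations are bounded above and below, as happens for two species, then convergence of the initial data in $L^2$ is enough. For electroneutral boundary data we obtain the optimal rates $\ve^2$ in $L^\infty_T(L^2)$ and $\ve^{1/2}$ in $L^\infty_T(H^2)$.
\end{abstract}
\maketitle

\noindent{\bf Keywords:} Nernst-Planck-Navier-Stokes system; quasi-neutral limit; Debye layer; modulated energy.

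\noindent{\sl AMS Subject Classification:} 35Q35; 35B25; 35Q92.

\section{Introduction}

The Nernst-Planck-Navier-Stokes (NPNS) system models ions that diffuse in a viscous incompressible solvent and drift in their own electric field. We study the limit of vanishing Debye length, $\ve\to0$, for $N\ge2$ species in a smooth bounded domain $\Om\subset\mathbb R^d$, $d=2,3$:
\begin{equation}\label{NPNS}
\left\{\begin{array}{l}
\pt c_i^\ve+u^\ve\cdot\na c_i^\ve=D_i\dive(\na c_i^\ve+z_ic_i^\ve\na\Phi^\ve),\qquad 1\le i\le N,\\
-\ve^2\Delta\Phi^\ve=\rho^\ve:=\sum_iz_ic_i^\ve,\\
\pt u^\ve+u^\ve\cdot\na u^\ve-\nu\Delta u^\ve+\na\pi^\ve=-\rho^\ve\na\Phi^\ve,\qquad\dive u^\ve=0,\\
c_i^\ve|_{\p\Om}=\gamma_i,\qquad\Phi^\ve|_{\p\Om}=W,\qquad u^\ve|_{\p\Om}=0.
\end{array}\right.
\end{equation}
The unknowns are the concentrations $c_i^\ve\ge0$, the potential $\Phi^\ve$, the velocity $u^\ve$ and the pressure $\pi^\ve$. The diffusivities $D_i$ and the viscosity $\nu$ are positive constants. The valences $z_i$ are nonzero and not all of the same sign. The functions $\gamma_i>0$ and $W$ are smooth and independent of time. We refer to \cite{Ru} for the physical background.

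For fixed $\ve$, strong solutions were studied in \cite{CI,CIL1}, and weak solutions with blocking boundary conditions in \cite{FS}. Constantin, Ignatova and Lee \cite{CIL2} proved the interior electroneutrality of equilibria, as well as a maximum principle for two species. The quasi-neutral limit without boundary was treated in \cite{Li,WJ}. For the two-carrier drift-diffusion model without fluid, see \cite{GLMS} for the initial layer and \cite{JP,Pe} for the Dirichlet problem. In particular, Peng \cite{Pe} analyzed the boundary layers of that model and obtained the optimal rate $\ve^{1/2}$ in $L^2$.

The closest work to ours is that of P. Zhang and Y. Zhang \cite{ZZ}. They take $N=2$, smooth initial data bounded above and below with $\rho^\ve(0)=0$, and the electroneutral boundary condition
\begin{equation}\tag{EN}
\textstyle\sum_iz_i\gamma_i=0\quad\text{on }\p\Om.
\end{equation}
Their Theorem 1.1 gives the rate $\ve$ in $L^\infty_T(L^2)$ for some $T>0$. Their Theorem 1.2 gives the rate $\ve^{1/2}$ in $L^\infty_T(H^2)$ in the strip $\mathbb T^{d-1}\times(0,1)$. It requires the limit potential to be harmonic at $t=0$, and the initial errors to be of order $\ve^3$, $\ve^{3/2}$, $\ve^{1/2}$ in $L^2$, $H^1$, $H^2$.

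When (EN) fails, a neutral limit cannot take the values $\gamma_i$ on $\p\Om$. Formal asymptotics \cite{Ru,SCH} predict that the electrochemical potentials keep their boundary values instead. For $x\in\p\Om$ let $\zeta(x)$ be the unique root of $\sum_iz_i\gamma_ie^{z_i\zeta}=0$. The limit system is
\begin{equation}\label{limit}
\left\{\begin{array}{l}
\pt c_i+u\cdot\na c_i=D_i\dive(\na c_i+z_ic_i\na\Phi),\qquad\sum_iz_ic_i=0,\\
\pt u+u\cdot\na u-\nu\Delta u+\na\pi=0,\qquad\dive u=0,\\
c_i|_{\p\Om}=\gamma_ie^{z_i\zeta},\qquad\Phi|_{\p\Om}=W-\zeta,\qquad u|_{\p\Om}=0.
\end{array}\right.
\end{equation}
Condition (EN) means that $\zeta\equiv0$. We set $\al=0$ if (EN) holds and $\al=1$ otherwise.

Throughout, $T<\infty$ is arbitrary and $(c,\Phi,u)$ is a solution of \eqref{limit} with $c_i>0$ on $[0,T]\times\overline\Om$ and
\begin{equation}\label{R1}
(c,\Phi,u)\in W^{1,\infty}((0,T)\times\Om),\quad(c,\Phi)\in L^\infty_T(W^{2,\infty}),\quad\pt\Phi\in L^2_T(H^1).
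\end{equation}
For the finer estimates under (EN) we assume the stronger condition
\begin{equation}\label{R2}
(c,\Phi,u)\in H^1(0,T;H^4)\cap H^2(0,T;H^2).
\end{equation}
By the equations, the solutions in $C_T(H^5)\cap L^2_T(H^6)$ used in \cite{ZZ} satisfy \eqref{R2}.

Let $\Gamma_i$ and $\Phi_W$ be the harmonic extensions of $\gamma_i$ and $W$, and put
\[
\mu_i^\ve=\log c_i^\ve+z_i\Phi^\ve,\qquad\mu_i=\log c_i+z_i\Phi,\qquad\mu_i^*=\log\Gamma_i+z_i\Phi_W.
\]
These three functions agree on $\p\Om$. We describe the Debye layer by the $\ve$-dependent Poisson-Boltzmann state $(a,\Phi^a)$, defined at each time by
\begin{equation}\label{PB}
a_i=e^{\mu_i-z_i\Phi^a},\qquad-\ve^2\Delta\Phi^a=\rho^a:=\textstyle\sum_iz_ia_i,\qquad\Phi^a|_{\p\Om}=W.
\end{equation}
Note that $a_i=\gamma_i$ on $\p\Om$.

We write $\|\cdot\|$ for the norm of $L^2(\Om)$, $\int$ for $\int_\Om dx$, and $\varphi(s)=s\log s-s+1$. As in \cite{ZZ}, the energy and the modulated energy are
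\begin{align*}
E^\ve&=\sum_i\int\Gamma_i\varphi\Bigl(\frac{c_i^\ve}{\Gamma_i}\Bigr)+\frac{\ve^2}2\|\na(\Phi^\ve-\Phi_W)\|^2+\frac12\|u^\ve\|^2,\\
\cH^\ve&=\sum_i\int c_i\varphi\Bigl(\frac{c_i^\ve}{c_i}\Bigr)+\frac{\ve^2}2\|\na(\Phi^\ve-\Phi_W)\|^2+\frac12\|u^\ve-u\|^2.
\end{align*}
Since $\varphi(s)\ge(\sqrt s-1)^2$, the latter controls $\|\sqrt{c_i^\ve}-\sqrt{c_i}\|^2$.

A {\it weak solution} of \eqref{NPNS} on $[0,T]$ is a triple with the following properties.
\begin{itemize}
\item $E^\ve$ is bounded, and $(c^\ve,u^\ve)$ is weakly continuous in time in $L^1\times L^2$.
\item $\sqrt{c_i^\ve}-\sqrt{\Gamma_i}$ and $u^\ve$ lie in $L^2_T(H_0^1)$, $\Phi^\ve\in L^2_T(H^2)$, and $\sqrt{c_i^\ve}\na\Phi^\ve\in L^2_T(L^2)$.
\item The equations hold against Lipschitz test functions vanishing on $\p\Om$, which are divergence free for the momentum equation.
\item For $s=0$ and for almost every $s>0$ (we call such $s$ {\it admissible}), and for all $t\in[s,T]$,
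\end{itemize}
\begin{equation}\label{EI}
E^\ve(t)+\int_s^t\Bigl(\nu\|\na u^\ve\|^2+\sum_i\int c_i^\ve\bigl(D_i\na\mu_i^\ve\cdot\na(\mu_i^\ve-\mu_i^*)+u^\ve\cdot\na\mu_i^*\bigr)\Bigr)dt'\le E^\ve(s).
\end{equation}
Here $\sqrt{c_i^\ve}\na\mu_i^\ve$ means $2\na\sqrt{c_i^\ve}+z_i\sqrt{c_i^\ve}\na\Phi^\ve$. A {\it strong solution} has $(c^\ve,u^\ve)\in L^\infty_T(H^1)\cap L^2_T(H^2)$. If its concentrations are bounded away from zero, it satisfies \eqref{EI} with equality, as one sees by testing with $\mu_i^\ve-\mu_i^*$ and $u^\ve$.

The positive constants $\ve_0,\eta_0,M$ below depend only on $\Om$, $T$, the coefficients, the boundary data and the limit solution. Our first result is the following.

\begin{thm}\label{thm1}
Assume \eqref{R1}. There exist $\ve_0,\eta_0,M$ with the following property. If $\ve\le\ve_0$ and $\cH^\ve(0)\le\eta_0$, then \eqref{NPNS} has a weak solution on $[0,T]$, and every weak solution satisfies
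\begin{equation}\label{main1}
\begin{split}
\sup_{[0,T]}\cH^\ve+\int_0^T\Bigl(&\sum_i\bigl\|\na\sqrt{c_i^\ve/a_i}\bigr\|^2+\sum_i\bigl\|\sqrt{c_i^\ve}\,\na(\Phi^\ve-\Phi^a)\bigr\|^2\\
&+\ve^{-2}\|\rho^\ve-\rho^a\|^2+\|\na(u^\ve-u)\|^2\Bigr)dt\le M\bigl(\cH^\ve(0)+\ve^2+\al\ve\bigr).
\end{split}
\end{equation}
If {\rm(EN)} fails, then every such solution also satisfies
\begin{equation}\label{low1}
\|\sqrt{c_i^\ve}-\sqrt{c_i}\|_{L^2_T(L^2)}\ge M^{-1}\ve^{1/2},\qquad1\le i\le N.
\end{equation}
\end{thm}

For $N=2$, $\al=0$ and the data of \cite{ZZ}, estimate \eqref{main1} gives back the estimates of \cite[Theorem 1.1]{ZZ}, now on any interval on which the limit is regular.

The condition $\cH^\ve(0)\to0$ still requires $\|\rho^\ve(0)\|_{H^{-1}}=o(\ve)$. The next theorem removes this preparation, so that the initial electric energy may tend to infinity. It also replaces the rate $\ve$ by $\ve^2$ under (EN). Put
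\[
e_0=\|(c^\ve-c,u^\ve-u)(0)\|.
\]

\begin{thm}\label{thm2}
Let $\lambda>0$, and let the constants depend also on $\lambda$. Consider a weak solution on $[0,T]$ with $\ve\le\ve_0$ and
\begin{equation}\label{bounds}
\lambda\le c_i^\ve\le\lambda^{-1},\qquad1\le i\le N.
\end{equation}
\begin{enumerate}
\item Under {\rm(EN)} and \eqref{R2},
\[
\|(c^\ve-c,u^\ve-u)\|_{L^\infty_T(L^2)}\le M(e_0+\ve^2).
\]
If $e_0\to0$ as $\ve\to0$, then $\liminf_{\ve\to0}\ve^{-2}\|\rho^\ve\|_{L^\infty_T(L^2)}\ge\|\Delta\Phi\|_{L^\infty_T(L^2)}$.
\item For arbitrary boundary data, under \eqref{R1} and $e_0\le\eta_0$,
\[
\|(c^\ve-c,u^\ve-u)\|_{L^\infty_T(L^2)}\le M\bigl(e_0+\|\rho^\ve(0)\|_{H^{-1}}^{1/3}+\ve^{1/2}\bigr).
\]
\end{enumerate}
If $N=2$ and the initial concentrations lie between two positive constants independent of $\ve$, then a weak solution obeying \eqref{bounds} exists on $[0,T]$, and every strong solution obeys \eqref{bounds}, with $\lambda$ independent of $\ve$.
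\end{thm}

Convergence in $H^2$ forces (EN), because it preserves boundary values. Under (EN) we prove it in any smooth domain, for any $N$, and with no condition on $\Phi(0)$.

\begin{thm}\label{thm3}
Assume {\rm(EN)} and \eqref{R2}. Let $(c^\ve(0),u^\ve(0))\in H^2$ satisfy the boundary conditions and $\dive u^\ve(0)=0$, and put
\[
e_2=\|(c^\ve-c,u^\ve-u)(0)\|_{H^2}+\ve^{-2}\|\rho^\ve(0)\|.
\]
If $\ve\le\ve_0$ and $e_2\le\eta_0$, then \eqref{NPNS} has a unique strong solution on $[0,T]$, and
\begin{equation}\label{main3}
\|(c^\ve-c,u^\ve-u)\|_{L^\infty_T(H^2)}+\|\Phi^\ve-\Phi-\Psi(t/\ve^2)\|_{L^\infty_T(H^2)}\le M(e_2+\ve^{1/2}),
\end{equation}
where $\Psi$ is the exponentially decaying initial layer \eqref{IL}. This solution obeys \eqref{bounds} with $\lambda$ independent of $\ve$, so Theorem \ref{thm2}(1) applies to it. If $e_2=O(\ve^{1/2})$, then
\[
\liminf_{\ve\to0}\ve^{-1/2}\|\rho^\ve(t)\|_{H^2}>0
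\]
at every $t\in(0,T]$ for which $\Delta\Phi(t)|_{\p\Om}\not\equiv0$.
\end{thm}

\begin{rmk}
(1) Since $\rho^\ve=\sum_iz_i(c_i^\ve-c_i)$, the lower bounds show that the powers of $\ve$ in Theorems \ref{thm2} and \ref{thm3} are optimal. A steady limit solution to which they apply is $z_1=-z_2=1$, $c_1=c_2=C+x_d$, $\Phi=\log(C+x_d)$, $u=0$, with $C$ large.

(2) The proof of Theorem \ref{thm3} applies without change in $\mathbb T^{d-1}\times(0,1)$. The hypotheses of \cite[Theorem 1.2]{ZZ} imply $e_2=O(\ve^{1/2})$.

(3) Some restrictions remain. The limit solution is assumed to be regular, and initial charges that do not tend to zero are not treated. For $N\ge3$ we prove \eqref{bounds} only in the setting of Theorem \ref{thm3}. We do not claim that the exponent $1/3$ is sharp.

(4) The modulated energy method is due to Brenier \cite{Br} and was applied to \eqref{NPNS} in \cite{ZZ}. We modulate around \eqref{PB}, which raises two difficulties. The gradient of $a$ has size $\ve^{-1}$ with no small factor, and the dissipation does not control the field where the concentrations vanish. These are resolved by Proposition \ref{coer} and Lemma \ref{slice}. For Theorems \ref{thm2} and \ref{thm3} we use a functional without electric energy, with the weights $1/D_i$ that appear in the quadratic estimates of \cite{CIL1}, and combine it with the fast relaxation of the field.
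\end{rmk}

The paper is organized as follows.

Section \ref{S2} contains the estimates of the Poisson-Boltzmann state and the two functional inequalities.

Section \ref{S3} proves the estimates of Theorems \ref{thm1} and \ref{thm2}.

Section \ref{S4} constructs the initial layer and an approximate solution under (EN), and Section \ref{S5} proves Theorem \ref{thm3}. Weak solutions are constructed in Appendix \ref{appA}.

\section{Preliminaries and functional inequalities}\label{S2}

We write $A\ls B$ if $A\le CB$ with $C$ independent of $\ve\le1$ and of the solution of \eqref{NPNS}. Fix a small $\ell>0$ and a smooth function $\delta$ on $\overline\Om$ that equals $\operatorname{dist}(x,\p\Om)$ where this distance is at most $\ell$ and exceeds $\ell$ elsewhere. Since valences of both signs occur, there is $\sigma_0>0$ such that
\begin{equation}\label{sigma}
\textstyle\sum_iz_i^2c_ie^{-z_is}\ge\sigma_0\quad\text{on }[0,T]\times\overline\Om,\text{ for all }s\in\mathbb R.
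\end{equation}
Fix $\kappa>0$ so small that, for all $\ve\le1$,
\begin{equation}\label{omega}
\om:=e^{-\kappa\delta/\ve}\quad\text{satisfies}\quad\ve^2|\Delta\om|\le\tfrac12\sigma_0\om.
\end{equation}

\begin{lem}\label{PBlem}
Problem \eqref{PB} has a unique bounded solution. Put $\theta=\Phi^a-\Phi$ and $f_i=\pt(a_i-c_i)$. Then $1\ls a_i\ls1$, $|f_i|\ls1$, and
\begin{gather}
|\theta|+\ve|\na\theta|+\ve|\na\rho^a|\ls\ve^2+\al\om,\qquad|\na a_i|\ls1+\al\om/\ve,\label{PB1}\\
\|\theta\|_{L^\infty_T(L^2)}\ls\ve^2+\al\ve^{1/2},\qquad\|(f,\ve\na\pt\Phi^a)\|_{L^2_T(L^2)}\ls\ve+\al\ve^{1/2}.\label{PB2}
\end{gather}
Under {\rm(EN)} and \eqref{R2} one also has $\|f\|_{L^2_T(L^2)}\ls\ve^2$.
\end{lem}

\begin{proof}
The nonlinearity is monotone, and large positive and negative constants are super- and subsolutions. This gives existence and uniqueness.

We have $a_i=c_ie^{-z_i\theta}$ and $\rho^a=\sum_iz_ic_i(e^{-z_i\theta}-1)=-b\theta$, where $b\ge\sigma_0$ by \eqref{sigma}. Hence
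\[
-\ve^2\Delta\theta+b\theta=\ve^2\Delta\Phi,\qquad\theta|_{\p\Om}=\zeta.
\]
By \eqref{omega} and comparison, $|\theta|\le\ve^2\sigma_0^{-1}\|\Delta\Phi\|_{L^\infty}+\|\zeta\|_{L^\infty}\om$. It follows that $\ve^2|\Delta\theta|\ls\ve^2+\al\om$. The interior and boundary gradient estimates on balls of radius $\ve$ now give \eqref{PB1}. The first bound in \eqref{PB2} follows from $\|\om\|\ls\ve^{1/2}$.

Next, $f_i=\pt c_i\,(e^{-z_i\theta}-1)-z_ia_i\pt\theta$. Differentiating \eqref{PB} in time, which is justified by difference quotients, we get
\[
-\ve^2\Delta(\pt\theta+\pt\Phi)+\Bigl(\sum_iz_i^2a_i\Bigr)\pt\theta=\sum_iz_i\pt c_i\,(e^{-z_i\theta}-1),
\]
with $\pt\theta=\pt\Phi=0$ on $\p\Om$. The maximum principle for $\pt\theta+\pt\Phi$ gives $|f_i|\ls1$. Testing with $\pt\theta$ gives
\[
\ve\|\na\pt\theta\|+\|\pt\theta\|\ls\|\theta\|+\min\bigl(\ve\|\na\pt\Phi\|,\ve^2\|\Delta\pt\Phi\|\bigr),
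\]
and the remaining bounds follow.
\end{proof}

The next lemma is the maximum principle of \cite{CIL2} and \cite[Lemma 2.1]{ZZ}, stated for general valences and data.

\begin{lem}\label{maxp}
Let $N=2$ and $z_1>0>z_2$. Let $0\le c_i^\ve\in L^\infty_T(H^1)\cap L^2_T(H^2)$ solve the Nernst-Planck and Poisson equations in \eqref{NPNS}, with a divergence-free $u^\ve\in L^\infty_T(H^1_0)$. If the initial and boundary values of $s_i=|z_i|c_i^\ve$, $i=1,2$, lie in a compact interval $I\subset(0,\infty)$, then $s_1,s_2$ take their values in $I$.
\end{lem}

\begin{proof}
Let $B(s)=\operatorname{dist}(s,I)^2$, and let $Q$ be the primitive of $sB''(s)$ that vanishes on $I$. It is nondecreasing on $[0,\infty)$. Testing the equation of $s_i$ with $B'(s_i)/(D_i|z_i|)$ gives
\begin{align*}
\frac d{dt}\sum_i\int\frac{B(s_i)}{D_i|z_i|}&\le-\int\na\bigl(Q(s_1)-Q(s_2)\bigr)\cdot\na\Phi^\ve\\
&=-\ve^{-2}\int\bigl(Q(s_1)-Q(s_2)\bigr)(s_1-s_2)\le0.\qedhere
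\end{align*}
\end{proof}

We now show that the dissipation is coercive around a Debye layer of any amplitude. For $w=(w_1,\dots,w_N)$ we write $w-1$ for $(w_i-1)_i$.

\begin{prop}\label{coer}
Fix $t\in[0,T]$. Let $w_i\ge0$, $w_i-1\in H^1_0$ and $\psi\in H^2\cap H^1_0$ satisfy
\[
-\ve^2\Delta\psi=r:=\textstyle\sum_iz_ia_i(w_i^2-1).
\]
Put
\[
\cD=\sum_i\|2\na w_i+z_iw_i\na\psi\|^2,\qquad\cF=\int\bigl(|\na w|^2+|w|^2|\na\psi|^2+\ve^2|\na^2\psi|^2\bigr).
\]
Then $\cF\le C(\cD+\|w-1\|^2)$ for $\ve\le\ve_0$, where $C$ and $\ve_0$ do not depend on $t,w,\psi$.
\end{prop}

\begin{proof}
\step1 {\it Reduction to a boundary term.} Since $r\in W^{1,3/2}_0$, integration by parts gives
\begin{equation}\label{cross}
\sum_iz_i\int a_i\na(w_i^2)\cdot\na\psi=\ve^2\|\Delta\psi\|^2-\sum_iz_i\int(w_i^2-1)\na a_i\cdot\na\psi.
\end{equation}
We claim that
\[
\Bigl|\sum_iz_i(w_i^2-1)\na a_i\Bigr|\ls|w-1|\Bigl(|w|+\ve+(1+|w|)\frac\om\ve\Bigr).
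\]
Where $|w|\ge\frac12$, this is immediate from \eqref{PB1}. Where $|w|<\frac12$, we have $|w-1|\ge\frac12$, and we apply \eqref{PB1} to the expression $\sum_iz_iw_i^2\na a_i-\na\rho^a$.

Now expand $\sum_i\int a_i|2\na w_i+z_iw_i\na\psi|^2$ and use \eqref{cross}. Since $\|\psi\|_{H^2}\ls\|\Delta\psi\|$, and since $\om\ls\ve^6$ on $\{\delta\ge\ell\}$, Young's inequality yields
\begin{equation}\label{red}
\cF\ls\cD+\|w-1\|^2+\cK,\qquad\cK:=\frac1\ve\int_{\{\delta<\ell\}}\om\,|w-1|(1+|w|)|\na\psi|\,dx.
\end{equation}

\step2 {\it Estimates on normal segments.} In $\{\delta<\ell\}$ write $x=x'+\ve\xi\mathbf n(x')$, where $x'\in\p\Om$, $\mathbf n$ is the inner normal and $0<\xi<\ell/\ve$. Then $\om=e^{-\kappa\xi}$, and $dx$ is comparable to $\ve\,d\xi\,dS(x')$. A prime on a function denotes $\p_\xi$.

For almost every $x'$, the functions $w$, $\psi$ and $\sE=\ve\na\psi$ are $H^1$ in $\xi$, with $w_i(0)=1$, $\psi(0)=0$ and $|\sE(0)|=|\psi'(0)|$. Put $\sq_i=2w_i'+z_iw_i\psi'$, so that
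\begin{equation}\label{ode}
\bigl(w_ie^{z_i\psi/2}\bigr)'=\tfrac12\sq_ie^{z_i\psi/2}.
\end{equation}
Let $g(s)=\max(-1,\min(s,1))$ and $G(s)=\int_0^sg$. With integrals over $(0,\ell/\ve)$, define
\begin{gather*}
\sF=\int\bigl(\ve^2|\na w|^2+|w|^2|\sE|^2+\ve^4|\na^2\psi|^2\bigr)d\xi,\qquad\sD=\int|\sq|^2d\xi,\\
\sK=\int e^{-\kappa\xi}|w-1|(1+|w|)|\sE|\,d\xi,\qquad\sX=\int e^{-\kappa\xi}G(\psi)\,d\xi,\\
\sZ=\int e^{-\kappa\xi}\bigl(rg(\psi)+\sigma_0G(\psi)\bigr)_+d\xi.
\end{gather*}
Note that $\int(|w'|^2+|\sE'|^2+r^2)\,d\xi\ls\sF$. We claim that for each $\eta>0$, and for $\ve$ small depending on $\eta$,
\begin{equation}\label{claim}
\sK\le\eta\sF+C_\eta(\sD+\sX),\qquad\sZ\le\eta\sF+C_\eta\sD.
\end{equation}

\step{2.1} {\it The tail.} We have $|w-1|\le(\xi\sF)^{1/2}$. Hence $w_1\ge\frac12$ for $\xi\le(4+4\sF)^{-1}$, and $|\sE|^2\ls\sF(1+\sF)$ at some point of this interval. Consequently
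\begin{equation}\label{crude}
|\sE|\ls(1+\xi)^{1/2}(\sF^{1/2}+\sF),\qquad|\psi|\ls(1+\xi)^{3/2}(\sF^{1/2}+\sF).
\end{equation}
Treating the cases $\sF\le1$ and $\sF>1$ separately, we deduce
\[
\min(1,|w-1|)|\sE|+g(\psi)^2+G(\psi)\ls(1+\xi)^3\sF.
\]
Moreover $|w-1|(1+|w|)\ls|w-1||w|+\min(1,|w-1|)$. By the Cauchy-Schwarz inequality, the range $\xi>L$ therefore contributes at most $Ce^{-\kappa L/2}\sF$ to $\sK$ and $\sZ$. Fix $L\ge1$ so that this is at most $\eta\sF/2$, and let $\ve\le\ell/L$. It remains to consider $[0,L]$.

\step{2.2} {\it Segments with large $\sF$.} We show that on $[0,L]$
\begin{equation}\label{sub}
|\sE|\le C_L(1+\sD+\sF^{1/2}),\qquad|w|^2\le C_L(1+\sD+\sF^{2/3}).
\end{equation}
For the first bound it suffices to estimate $b=|\psi'(0)|$. Suppose that $b\ge C_0(1+\sD+\sF^{1/2})$ with $C_0$ large. Then $\psi'$ has constant sign on $[0,1]$, and $|\psi'|\ge b/2$ there. Choose $i$ with $z_i\psi'<0$, so that $z_i\psi\le-|z_i|b\xi/2$ on $[0,1]$. By \eqref{ode},
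\[
|w_i(1)e^{z_i\psi(1)/2}-1|\le C(\sD/b)^{1/2}\le\tfrac12.
\]
Thus $w_i(1)\ge\frac12e^{|z_i|b/4}\ge|z_i|b/8$. For large $C_0$ this contradicts $w_i(1)\le1+\sF^{1/2}$.

For the second bound put $S=\sum_ia_iw_i^2$. Then
\[
S'=\sum_ia_i'w_i^2+\sum_ia_iw_i\sq_i-(r+\rho^a)\psi'.
\]
Since $a_i'$ and $\rho^a$ are bounded,
\[
|(S^{3/2})'|\ls S^{3/2}+S|\sq|+(1+|r|)|w||\sE|.
\]
By Gronwall's inequality, $S_*=\max_{[0,L]}S$ satisfies $S_*^{3/2}\le C_L(1+S_*\sD^{1/2}+\sF)$. This proves \eqref{sub}.

The contribution of $[0,L]$ to $\sK+\sZ$ is thus at most
\[
C\int_0^L\bigl((1+|w|^2)|\sE|+|r|+|\psi|\bigr)d\xi\le C_L\bigl(1+\sD+\sF^{5/6}+(\sD\sF)^{1/2}\bigr).
\]
Hence \eqref{claim} holds when $\sF\ge\Lambda$, for a suitable $\Lambda=\Lambda(\eta)$.

\step{2.3} {\it Segments with $\sF\le\Lambda$.} Here the constants depend on $L$ and $\Lambda$. On $[0,L]$, Step 2.1 gives $|w|\le C$ and $|\sE|+|\psi|\le C\sF^{1/2}\le C$. Then \eqref{ode} gives $|w_i-e^{-z_i\psi/2}|\le C\sD^{1/2}$, and so
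\[
|w-1|^2\le C(\sD+G(\psi)),\qquad r=\sum_iz_ia_i(e^{-z_i\psi}-1)+O(\sD^{1/2}).
\]
By \eqref{sigma}, the last sum multiplied by $g(\psi)$ is at most $-\sigma_0\psi g(\psi)\le-\sigma_0G(\psi)$. Therefore $[0,L]$ contributes at most $C(\sD+\sX)^{1/2}\sF^{1/2}$ to $\sK$, and at most $C(\sD\sF)^{1/2}$ to $\sZ$. This completes the proof of \eqref{claim}.

\step3 {\it Conclusion.} Test $-\ve^2\Delta\psi=r$ with $\om g(\psi)$. Since $g$ is nondecreasing, \eqref{omega} gives
\[
\int\om rg(\psi)\ge-\ve^2\int G(\psi)\Delta\om\ge-\frac{\sigma_0}2\int\om G(\psi).
\]
In other words, $\frac{\sigma_0}2\int\om G(\psi)\le\int\om(rg(\psi)+\sigma_0G(\psi))$. The set $\{\delta\ge\ell\}$ contributes at most $C\ve^6\|\Delta\psi\|^2\ls\ve^4\cF$ to the right-hand side. We also have $\int_{\p\Om}\sF\,dS\ls\ve\cF$ and $\int_{\p\Om}\sD\,dS\ls\ve\cD$. Using the second inequality of \eqref{claim} with parameter $\eta'$, we find
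\[
\frac1\ve\int_{\p\Om}\sX\,dS\ls\frac1\ve\int_{\p\Om}\sZ\,dS+\ve^2\cF\ls(\eta'+\ve^2)\cF+C_{\eta'}\cD.
\]
The first inequality of \eqref{claim} now gives
\[
\cK\ls\frac1\ve\int_{\p\Om}\sK\,dS\ls\bigl(\eta+C_\eta(\eta'+\ve^2)\bigr)\cF+C_{\eta,\eta'}\cD.
\]
We choose $\eta$, then $\eta'$, then $\ve_0$ small, and insert this into \eqref{red}.
\end{proof}

The last lemma estimates the work of the limit current without any control of the field in the vacuum region.

\begin{lem}\label{slice}
Let $j\in W^{1,\infty}(\Om)$ be divergence free, let $\psi\in H^1_0$, and let $w\ge0$ be a scalar function with $w-1\in H^1_0$. Then
\[
\Bigl|\int\min(w,1)\,j\cdot\na\psi\Bigr|\le C_\Om\|j\|_{W^{1,\infty}}\|w-1\|^{1/2}\|\na w\|^{1/2}\|w\na\psi\|.
\]
\end{lem}

\begin{proof}
We may assume $\|j\|_{W^{1,\infty}}=1$. Extend $w$ by $1$, $\psi$ by $0$, and $j$ as a Lipschitz field, to a cube $Q\supset\overline\Om$. Put $m=\|w-1\|\|\na w\|$ and $A=m^{1/2}\|w\na\psi\|$.

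Let $Q_k$ be the union of the segments crossing $Q$ parallel to the $k$-th axis on which $w$ and $\psi$ are absolutely continuous and $w\ge\frac12$. On almost every other such segment, $\int|w-1||\p_kw|\,dx_k\ge\frac18$. Hence $|Q\setminus Q_k|\ls m$. Poincar\'e's inequality gives $\|w-1\|\ls m^{1/2}$ and, on the segments of $Q_k$, $\|\psi\|_{L^2(Q_k)}\ls\|w\na\psi\|$. With $Q_*=\bigcap_kQ_k$ we obtain
\begin{align*}
\int\min(w,1)j_k\p_k\psi&=\int_{Q_k}j_k\p_k\psi\,dx+O(A)\\
&=-\int_{Q_k}\psi\,\p_kj_k\,dx+O(A)=-\int_{Q_*}\psi\,\p_kj_k\,dx+O(A).
\end{align*}
It remains to sum over $k$ and use $\psi\dive j=0$ in $Q$.
\end{proof}

\section{The convergence in energy and in $L^\infty_T(L^2)$}\label{S3}

For a weak solution we set
\begin{gather*}
h_i=c_i^\ve/a_i,\qquad w_i=\sqrt{h_i},\qquad\psi=\Phi^\ve-\Phi^a,\qquad v=u^\ve-u,\\
m_i=\mu_i^\ve-\mu_i=\log h_i+z_i\psi,\qquad V_i=u-D_i\na\mu_i.
\end{gather*}
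Then $c_i^\ve|\na m_i|^2=a_i|2\na w_i+z_iw_i\na\psi|^2$, and
\begin{equation}\label{ids}
c_i^\ve\na m_i=a_i\na h_i+z_ic_i^\ve\na\psi,\qquad\pt a_i=f_i-\dive(c_iV_i).
\end{equation}
Proposition \ref{coer} applies to $(w,\psi)$ at almost every time, and we keep its notation $\cD,\cF$. We use the modulated energy
\[
H=\sum_i\int a_i\varphi(h_i)+\frac{\ve^2}2\|\na\psi\|^2+\frac12\|v\|^2.
\]
Observe that
\[
a_i\varphi(h_i)-c_i\varphi(c_i^\ve/c_i)=z_i\theta(c_i^\ve-c_i)+O(\theta^2)=z_i\theta(c_i^\ve-a_i)+O(\theta^2).
\]
Since $|s-1|\ls\varphi(s)^{1/2}+\varphi(s)$, Lemma \ref{PBlem} gives
\begin{equation}\label{equiv}
H\ls\cH^\ve+\ve^2+\al\ve,\qquad\cH^\ve\ls H+\ve^2+\al\ve.
\end{equation}

\begin{prop}\label{stab}
There exist $\ve_0,\eta_1>0$ with the following property. Consider a weak solution on $[0,T']$, where $T'\le T$ and $\ve\le\ve_0$. If $s$ is admissible and $H(s)\le\eta_1$, then
\[
\sup_{[s,T']}H+\int_s^{T'}\bigl(\cF+\|\na v\|^2\bigr)dt\ls H(s)+\ve^2+\al\ve.
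\]
\end{prop}

\begin{proof}
\step1 {\it The modulated energy inequality.} The Poisson equations for $\Phi^\ve$ and $\Phi^a$ give
\[
H=E^\ve-\sum_i\int c_i^\ve(\mu_i-\mu_i^*)+\frac12\|u\|^2-\int u^\ve\cdot u+\Pi,
\]
where
\[
\Pi=\sum_i\int(a_i-\Gamma_i)+\frac{\ve^2}2\|\na(\Phi^a-\Phi_W)\|^2,\qquad\frac{d\Pi}{dt}=\sum_i\int a_i\pt\mu_i.
\]
We use $\mu_i-\mu_i^*$ and $u$ as test functions in \eqref{NPNS}. Since $\rho^\ve\na\Phi^\ve=\sum_i(c_i^\ve\na\mu_i^\ve-\na c_i^\ve)$, this gives
\begin{align*}
\frac d{dt}\int c_i^\ve(\mu_i-\mu_i^*)&=\int c_i^\ve\pt\mu_i+\int c_i^\ve(u^\ve-D_i\na\mu_i^\ve)\cdot\na(\mu_i-\mu_i^*),\\
\frac d{dt}\Bigl(\frac12\|u\|^2-\int u^\ve\cdot u\Bigr)&=\nu\|\na u^\ve\|^2-\nu\|\na v\|^2-\int(v\cdot\na u)\cdot v+\sum_i\int c_i^\ve u\cdot\na\mu_i^\ve.
\end{align*}
Combining these with \eqref{EI}, we obtain, in the sense of integration over $[s,t]$,
\begin{align*}
\frac{dH}{dt}&+\sum_iD_i\int c_i^\ve|\na m_i|^2+\nu\|\na v\|^2\\
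&\le-\int(v\cdot\na u)\cdot v+\sum_i\int\bigl(c_i^\ve V_i\cdot\na m_i-c_i^\ve v\cdot\na\mu_i-(c_i^\ve-a_i)\pt\mu_i\bigr).
\end{align*}
Now $\pt\mu_i=\pt\log a_i+z_i\pt\Phi^a$, so \eqref{ids} yields
\[
\sum_i\int(c_i^\ve-a_i)\pt\mu_i=\sum_i\int\bigl(f_i(h_i-1)+c_iV_i\cdot\na h_i\bigr)+\ve^2\int\na\pt\Phi^a\cdot\na\psi.
\]
Also $\sum_ic_i\na\mu_i=\na\sum_ic_i$ is orthogonal to $v$. Therefore
\begin{equation}\label{rel}
\frac{dH}{dt}+\sum_iD_i\int c_i^\ve|\na m_i|^2+\nu\|\na v\|^2\le I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=-\int(v\cdot\na u)\cdot v-\sum_i\int(c_i^\ve-c_i)v\cdot\na\mu_i,\\
I_2&=\sum_i\int\bigl((a_i-c_i)V_i\cdot\na h_i-f_i(h_i-1)\bigr)-\ve^2\int\na\pt\Phi^a\cdot\na\psi,\\
I_3&=\sum_iz_i\int c_i^\ve V_i\cdot\na\psi.
\end{align*}

\step2 {\it The terms $I_1$ and $I_2$.} We have $\|w-1\|^2\ls H$, $|h_i-1|\ls|w-1|+|w-1|^2$, and $\|w-1\|_{L^4}^2\ls H^{1/4}\cF^{3/4}$. Since $\theta$ and $f$ are bounded,
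\begin{align*}
|I_1|&\ls H+\|\theta\|^2+H^{3/4}\cF^{3/4},\\
|I_2|&\ls(\|\theta\|+H^{1/2})\cF^{1/2}+H+\|f\|^2+\ve^2\|\na\pt\Phi^a\|^2.
\end{align*}

\step3 {\it The term $I_3$.} The limit current $j=\sum_iz_ic_iV_i$ is divergence free and bounded in $W^{1,\infty}$. With $\chi=\min(w_1,1)$ we write
\[
I_3=\sum_iz_i\int(c_i^\ve-\chi c_i)V_i\cdot\na\psi+\int\chi j\cdot\na\psi.
\]
Considering $|w|\ge\frac12$ and $|w|<\frac12$ separately, we see that $|c_i^\ve-\chi c_i|\ls|w|(|w-1|+|\theta|)$. Together with Lemma \ref{slice}, this gives
\[
|I_3|\ls(\|\theta\|+H^{1/2})\cF^{1/2}+H^{1/4}\cF^{3/4}.
\]

By Proposition \ref{coer}, the ionic dissipation in \eqref{rel} is at least $C^{-1}\cF-CH$. Young's inequality and \eqref{PB2} then give
\[
H(t)+C^{-1}\int_s^t\bigl(\cF+\|\na v\|^2\bigr)dt'\le H(s)+C(\ve^2+\al\ve)+C\int_s^t(H+H^3)\,dt'.
\]
The right-hand side is continuous in $t$. If $\eta_1$ and $\ve_0$ are small, Gronwall's inequality shows that it stays below $1$ and satisfies the asserted bound.
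\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence is proved in Appendix \ref{appA}. Estimate \eqref{main1} follows from Proposition \ref{stab} with $s=0$, from \eqref{equiv}, and from $\rho^\ve-\rho^a=-\ve^2\Delta\psi$.

Suppose that $\zeta\not\equiv0$. Since $\theta=\zeta$ on $\p\Om$ and $|\na\theta|\ls\ve^{-1}$, we have $|\theta|\gtrsim1$ on a subset of $U=\{\delta<\ve\}$ of measure $\gtrsim\ve$. Thus $\|\sqrt{a_i}-\sqrt{c_i}\|_{L^2(U)}\gtrsim\ve^{1/2}$ at all times. On the other hand, Poincar\'e's inequality on normal segments and \eqref{main1} give
\[
\|\sqrt{c_i^\ve}-\sqrt{a_i}\|_{L^2_T(L^2(U))}\ls\ve\|\na w_i\|_{L^2_T(L^2)}\ls\ve.
\]
This proves \eqref{low1} for small $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The last assertion follows from Lemma \ref{maxp} and Appendix \ref{appA}. We prove (1) and (2).

\step1 {\it Splitting the energy.} Under \eqref{bounds} we have $c_i^\ve\in L^2_T(H^1)$, and
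\[
\pt c_i^\ve=\dive\bigl(D_ic_i^\ve\na m_i-c_i^\ve(v+V_i)\bigr)\in L^2_T(H^{-1}).
\]
So we may test separately with $\log h_i$ and with $z_i\psi$. Put $P=\|\na\psi\|$. Using \eqref{ids}, we find
\begin{equation}\label{ent}
\begin{split}
\frac d{dt}\int a_i\varphi(h_i)={}&-D_i\int\frac{a_i}{h_i}|\na h_i|^2-D_iz_i\int a_i\na h_i\cdot\na\psi\\
&+\int\bigl(a_iv+(a_i-c_i)V_i\bigr)\cdot\na h_i-\int f_i(h_i-1)
\end{split}
\end{equation}
and
\begin{equation}\label{field}
\begin{split}
\frac{\ve^2}2\frac{dP^2}{dt}={}&-\sum_iD_iz_i\int(a_i\na h_i+z_ic_i^\ve\na\psi)\cdot\na\psi\\
&+\sum_iz_i\int\Bigl(\bigl(c_i^\ve v+(c_i^\ve-c_i)V_i\bigr)\cdot\na\psi-f_i\psi\Bigr).
\end{split}
\end{equation}
Subtract these identities from \eqref{rel}. Since $\sum_iz_if_i=-\ve^2\Delta\pt\Phi^a$ and $\int j\cdot\na\psi=0$, what remains is the integrated form of
\begin{equation}\label{kin}
\frac12\frac d{dt}\|v\|^2+\nu\|\na v\|^2\le I_1-\sum_i\int c_i^\ve v\cdot\na m_i.
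\end{equation}

\step2 {\it A functional without electric energy.} Put $b=\|\theta\|+\|f\|$ and
\[
y^2=\sum_i\frac1{D_i}\int a_i\varphi(h_i)+\frac12\|v\|^2.
\]
By \eqref{bounds}, $y$ is comparable to $\|(c^\ve-a,v)\|$. From \eqref{cross} and \eqref{PB1},
\[
-\sum_iz_i\int a_i\na h_i\cdot\na\psi\le-\ve^2\|\Delta\psi\|^2+CyP+\frac{C\al}\ve\int\om|\na\psi|.
\]
By the trace inequality on the level sets of $\delta$ near $\p\Om$, the last term is at most
\[
C\al P^{1/2}\|\Delta\psi\|^{1/2}\le\ve^2\|\Delta\psi\|^2+C\al(P/\ve)^{2/3}.
\]
Hence \eqref{ent} and \eqref{kin} give
\begin{equation}\label{yineq}
y(t)^2+C^{-1}\int_0^t\|\na h\|^2dt'\le y(0)^2+C\int_0^t\bigl(y^2+b^2+yP+\al(P/\ve)^{2/3}\bigr)dt'.
\end{equation}

\step3 {\it Relaxation of the field.} By \eqref{field} there is $\beta>0$ such that
\[
\frac{\ve^2}2\frac{dP^2}{dt}+\beta P^2\le CP(\|\na h\|+y+b).
\]
Duhamel's formula and Young's convolution inequality give $P\le p+q$, where
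\begin{equation}\label{pq}
p=P(0)e^{-\beta t/\ve^2},\qquad\ve^2q(t)^2+\int_0^tq^2dt'\ls\int_0^t\bigl(\|\na h\|^2+y^2+b^2\bigr)dt'.
\end{equation}
Put $r_0=\ve^2P(0)$. The Poisson equation gives $r_0\ls y(0)$. We also have
\begin{gather*}
\int_0^\infty p\,dt\ls r_0,\qquad\int_0^\infty(p/\ve)^{2/3}dt\ls r_0^{2/3},\\
yq+\al(q/\ve)^{2/3}\le\eta q^2+C_\eta(y^2+\al/\ve).
\end{gather*}
We insert these bounds into \eqref{yineq} with $\eta$ small and apply Gronwall's inequality. The result is
\begin{equation}\label{yfinal}
\sup_{[0,t]}y^2+\int_0^t\|\na h\|^2dt'\ls y(0)^2+\|b\|_{L^2(0,T)}^2+\al\bigl(r_0^{2/3}+t/\ve\bigr).
\end{equation}

\step4 {\it Conclusion.} In case (1), Lemma \ref{PBlem} gives $y(0)+\|b\|_{L^2(0,T)}\ls e_0+\ve^2$ and $\|a-c\|\ls\ve^2$. The upper bound thus follows from \eqref{yfinal}. Moreover \eqref{pq} gives $\|P\|_{L^1(0,T)}\ls e_0+\ve^2$. If $e_0\to0$, then $\ve^{-2}\rho^\ve=-\Delta\Phi^\ve\to-\Delta\Phi$ in distributions, and the lower bound follows by lower semicontinuity.

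In case (2) we may argue with $\al=1$. By \eqref{PB1}, $r_0\ls\|\rho^\ve(0)\|_{H^{-1}}+\ve^{3/2}$. Put $k=r_0^{2/3}/\ve$ and choose an admissible time $t_1\in[\ve^2(1+k),2\ve^2(1+k)]$. Then $t_1<T$ for small $\ve$, and
\[
t_1/\ve\ls\ve+r_0^{2/3},\qquad\ve^2p(t_1)^2\le\ve k^3e^{-2\beta k}\ls\ve.
\]
So \eqref{pq} and \eqref{yfinal} imply
\[
\sup_{[0,t_1]}y^2+H(t_1)\ls e_0^2+\|\rho^\ve(0)\|_{H^{-1}}^{2/3}+\ve.
\]
Since $\|\rho^\ve(0)\|_{H^{-1}}\ls e_0$, we have $H(t_1)\le\eta_1$ if $\eta_0$ and $\ve_0$ are small. Proposition \ref{stab} with $s=t_1$ extends the bound to $[t_1,T]$. As $\|a-c\|\ls\ve^{1/2}$, this proves (2).
\end{proof}

\section{Analysis of layers for electroneutral data}\label{S4}

In this section and the next we assume (EN) and \eqref{R2}. When $\rho^\ve(0)=0$, the potential starts from $\Phi_W$, which in general differs from $\Phi(0)$. With $\tau=t/\ve^2$ and $\sigma=\sum_iD_iz_i^2c_i(0)$, the difference relaxes according to
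\begin{equation}\label{IL}
\p_\tau\Delta\Psi+\dive(\sigma\na\Psi)=0,\qquad\Psi|_{\p\Om}=0,\qquad\Psi(0)=\Phi_W-\Phi(0).
\end{equation}
For $N=2$, this equation and the next lemma appear in \cite[Section 4]{ZZ}.

\begin{lem}\label{ILlem}
Problem \eqref{IL} has a unique solution in $C^1([0,\infty);H^4\cap H^1_0)$. For some $\beta_0>0$ it satisfies $\|(\Psi,\p_\tau\Psi)\|_{H^4}\ls e^{-2\beta_0\tau}$.
\end{lem}

\begin{proof}
Since $\sigma\in H^4$, \eqref{IL} is a linear differential equation with a bounded generator on $H^4\cap H^1_0$. Testing with $\Psi$ shows that $\|\na\Psi\|$ decays exponentially. We also have
\[
\p_\tau\Delta\Psi+\sigma\Delta\Psi=-\na\sigma\cdot\na\Psi.
\]
For $s=0,1,2$, multiplication by $e^{-\sigma\tau}$ has norm at most $C(1+\tau)^2e^{-\tau\min\sigma}$ on $H^s$. Hence exponential decay of $\Psi$ in $H^{s+1}$ implies exponential decay in $H^{s+2}$. We apply this for $s=0,1,2$ in turn.
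\end{proof}

A cut-off at distance $\ve$ from $\p\Om$ replaces the boundary and mixed layers of \cite{ZZ}. From now on $\Psi$ is evaluated at $t/\ve^2$, except under an integral in $\tau$. Define
\[
B_i=D_iz_i\int_0^{t/\ve^2}\dive(c_i(0)\na\Psi)\,d\tau-\frac1{Nz_i}\Delta\bigl(\Phi(t)-\Phi(0)\bigr).
\]
By \eqref{IL}, $\sum_iz_iB_i=-\Delta(\Phi+\Psi)$. Let $\Psi_b\in H^1_0$ solve $\Delta\Psi_b=\om\sum_iz_iB_i$, and put
\[
\tilde c_i=\ve^2(1-\om)B_i,\qquad c_i^\app=c_i+\tilde c_i,\qquad\Phi^\app=\Phi+\Psi+\Psi_b.
\]
The pair $(c^\app,\Phi^\app)$ satisfies the Poisson equation and the boundary conditions of \eqref{NPNS} exactly. Its initial value is $(c(0),\Phi_W)$. Its residual is
\[
R_i=\pt c_i^\app+u\cdot\na c_i^\app-D_i\dive(\na c_i^\app+z_ic_i^\app\na\Phi^\app).
\]

To measure time derivatives we use
\[
k_0(t)=\ve^{-2}e^{-\beta_0t/\ve^2},\qquad l(t)=1+\|\pt(c,\Phi,u)\|_{H^4}+\|\pt^2(c,\Phi,u)\|_{H^2}.
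\]
Both $k_0$ and $l^2$ are bounded in $L^1(0,T)$. We write $F=O_s(A)$ if $\|F\|_{H^s}\ls A$ and $\|\pt F\|_{H^s}\ls A(k_0+l)$ on $[0,T]$.

\begin{prop}\label{applem}
One has $\|\pt c^\app\|_{L^\infty_T(L^6)}\ls1$ and
\[
(\tilde c,\Psi_b)=O_2(\ve^{1/2}),\qquad\Phi^\app=O_2(1),\qquad R=O_0(\ve^{1/2}).
\]
\end{prop}

\begin{proof}
Lemma \ref{ILlem} and \eqref{R2} give $\Psi=O_4(1)$ and $B=O_2(1)$. We have $\|\om\|+\ve^2\|1-\om\|_{H^2}\ls\ve^{1/2}$, and $H^2$ is an algebra embedded in $L^\infty$. The bounds on $\tilde c$, $\Psi_b$ and $\Phi^\app$ follow. Next,
\[
\pt\tilde c_i=(1-\om)\Bigl(D_iz_i\dive(c_i(0)\na\Psi)-\frac{\ve^2}{Nz_i}\Delta\pt\Phi\Bigr).
\]
This is bounded in $L^6$, because $\pt\Phi\in C_T(H^3)$ by interpolation. Using \eqref{limit}, we compute
\begin{align*}
R_i={}&-D_iz_i\,\om\dive(c_i(0)\na\Psi)-\frac{\ve^2(1-\om)}{Nz_i}\Delta\pt\Phi+u\cdot\na\tilde c_i-D_i\Delta\tilde c_i\\
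&-D_iz_i\dive\bigl(c_i\na\Psi_b+\tilde c_i\na\Phi^\app\bigr)-D_iz_i\dive\bigl((c_i-c_i(0))\na\Psi\bigr).
\end{align*}
Recall that $\|\dive(F_1\na F_2)\|\ls\|F_1\|_{H^2}\|F_2\|_{H^2}$. By the bounds above, every term except the last is $O_0(\ve^{1/2})$. Since $\pt c$ is bounded in $H^2$, the last term has $L^2$ norm $\ls te^{-2\beta_0\tau}\ls\ve^2$. Its time derivative has $L^2$ norm $\ls(1+\tau)e^{-2\beta_0\tau}\ls\ve^2k_0$.
\end{proof}

\section{The convergence in $L^\infty_T(H^2)$}\label{S5}

For fixed $\ve$, \eqref{NPNS} is a semilinear parabolic system. It has a unique local strong solution, which continues as long as its $H^1$ norm stays bounded; see \cite[Theorem 1]{CIL1}. For the data of Theorem \ref{thm3}, standard parabolic regularity gives $(c^\ve,u^\ve)\in C(H^2)$ and $\pt(c^\ve,u^\ve)\in C(L^2)\cap L^2(H^1_0)$ on compact intervals of existence.

In this section a dot denotes $\pt$, and
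\[
n=c^\ve-c^\app,\qquad\psi=\Phi^\ve-\Phi^\app,\qquad v=u^\ve-u.
\]
These functions vanish on $\p\Om$. They satisfy $-\ve^2\Delta\psi=\sum_iz_in_i$, $\dive v=0$, and
\begin{gather}
\dot n_i=D_i\dive(\na n_i+z_ic_i^\ve\na\psi+z_in_i\na\Phi^\app)-\dive(n_iu^\ve+c_i^\app v)-R_i,\label{neq}\\
\dot v+u^\ve\cdot\na v+v\cdot\na u-\nu\Delta v+\na(\pi^\ve-\pi)=\ve^2\Delta\Phi^\ve\na\Phi^\ve.\label{veq}
\end{gather}
Put
\[
X=\|(n,\psi,v)\|_{H^2},\qquad y=\|(n,v,\dot n,\dot v)\|,\qquad Y(t)=\ve^{1/2}+\sup_{[0,t]}y.
\]
Fix $\eta_2\le1$ so small that $X\le\eta_2$ implies $c_i^\ve\ge\frac12\min c_i$ for small $\ve$. We work on an interval $[0,T^\star]\subset[0,T]$ on which $X+y\le\eta_2$. There $(c^\ve,\Phi^\ve,u^\ve)$ is bounded in $H^2$, and $\dot c^\ve$ is bounded in $L^2$. In particular $\|\rho^\ve\|\ls\ve^2$, and
\begin{equation}\label{force}
\|\rho^\ve\na\Phi^\ve\|\ls\|\rho^\ve\|_{L^3}\ls\|\rho^\ve\|^{3/4}\|\rho^\ve\|_{H^2}^{1/4}\ls\ve^{3/2}.
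\end{equation}

\subsection{Estimate of $\|(n,\psi,v)\|_{H^2}$}

\begin{lem}\label{ell}
On $[0,T^\star]$ one has $X\ls Y$.
\end{lem}

\begin{proof}
The Stokes estimate for \eqref{veq}, together with \eqref{force} and interpolation, gives $\|v\|_{H^2}\ls Y$. Testing \eqref{neq} with $z_i\psi$ and summing over $i$ gives $\|\na\psi\|\ls Y+\|n\|_{H^1}$. Hence \eqref{neq} and interpolation yield, for any $\eta>0$,
\begin{align*}
\|\Delta n_i+z_ic_i^\ve\Delta\psi\|&\le C\bigl(Y+\|\na\psi\|_{L^3}+\|\na n\|_{L^3}+\|n\|_{L^\infty}\bigr)\\
&\le\eta\|(n,\psi)\|_{H^2}+C_\eta Y.
\end{align*}
Since $\sum_iz_in_i=-\ve^2\Delta\psi$ belongs to $H^2\cap H^1_0$, we have
\[
\sum_i\int\frac{|\Delta n_i+z_ic_i^\ve\Delta\psi|^2}{c_i^\ve}=\sum_i\int\Bigl(\frac{|\Delta n_i|^2}{c_i^\ve}+z_i^2c_i^\ve|\Delta\psi|^2\Bigr)+\frac2{\ve^2}\Bigl\|\na\sum_iz_in_i\Bigr\|^2.
\]
The right-hand side controls $\|(n,\psi)\|_{H^2}^2$. We conclude by taking $\eta$ small.
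\end{proof}

\subsection{Estimate of $\|(\pt n,\pt v)\|_{L^\infty_T(L^2)}$}

\begin{prop}\label{dt}
One has $Y(T^\star)\ls y(0)+\ve^{1/2}$, with a constant independent of $T^\star$.
\end{prop}

\begin{proof}
Differentiating \eqref{neq} in time gives $-\ve^2\Delta\dot\psi=\sum_iz_i\dot n_i$ and
\begin{equation}\label{dotn}
\pt\dot n_i=D_i\dive(\na\dot n_i+z_ic_i^\ve\na\dot\psi)+\dive g_i+r_i,
\end{equation}
where
\begin{align*}
g_i&=D_iz_i(\dot n_i\na\Phi^\ve+\dot c_i^\app\na\psi)-\dot n_iu^\ve-c_i^\ve\dot v-n_i\dot u-\dot c_i^\app v,\\
r_i&=D_iz_i\dive(n_i\na\dot\Phi^\app)-\dot R_i.
\end{align*}
By Proposition \ref{applem} and Lemma \ref{ell},
\[
\|g\|\ls\|\dot n\|_{L^3}+Y,\qquad\|r\|\ls(k_0+l)Y.
\]

\step1 {\it The field.} Put $P=\|\na\dot\psi\|$. Testing \eqref{dotn} with $z_i\dot\psi$ and summing gives, for some $\beta>0$,
\[
\frac{\ve^2}2\frac{dP^2}{dt}+\beta P^2\le CP\bigl(\|\na\dot n\|+(k_0+l)Y\bigr).
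\]
Moreover $\ve^2P(0)\ls y(0)$, and $Y$ is nondecreasing. Let $\beta_1=\frac12\min(\beta,\beta_0)$. Duhamel's formula gives $P\le p+q$, where
\begin{equation}\label{pq2}
p=C\ve^{-2}e^{-\beta_1t/\ve^2}Y(t),\qquad\int_0^tq^2dt'\ls\int_0^t\bigl(\|\na\dot n\|^2+l^2Y^2\bigr)dt'.
\end{equation}

\step2 {\it The concentrations.} Test \eqref{dotn} with $\dot n_i/(D_ic_i^\ve)$ and sum over $i$. The drift terms become
\[
\sum_iz_i\int\frac{\dot n_i}{c_i^\ve}\dive(c_i^\ve\na\dot\psi)=-\ve^2\|\Delta\dot\psi\|^2+\Theta,\qquad\Theta=\sum_iz_i\int\dot n_i\na\log c_i^\ve\cdot\na\dot\psi.
\]
Since $\|\dot c^\ve\|+\|\na c^\ve\|_{L^6}\ls1$, the other error terms are bounded by a multiple of
\[
\|\dot n\|_{L^4}^2+\bigl(\|\dot n\|_{L^3}+\|g\|\bigr)\|\na\dot n\|+\|r\|\,y.
\]
After interpolation we obtain
\begin{equation}\label{ndot}
\frac d{dt}\sum_i\int\frac{\dot n_i^2}{2D_ic_i^\ve}+C^{-1}\|\na\dot n\|^2+\ve^2\|\Delta\dot\psi\|^2\le\Theta+C(k_0+l)Y^2.
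\end{equation}

We estimate $\Theta$ in two ways. At times when $p\le q$,
\[
|\Theta|\le C\|\dot n\|_{L^3}\,q\le\eta\bigl(q^2+\|\na\dot n\|^2\bigr)+C_\eta Y^2.
\]
At times when $p>q$,
\[
|\Theta|\le Cy\|\na\dot\psi\|_{L^3}\le Cy\,p^{1/2}\|\Delta\dot\psi\|^{1/2}\le\ve^2\|\Delta\dot\psi\|^2+Cy^{4/3}(p/\ve)^{2/3}.
\]
The last term is at most $Ck_1Y^2$, where $k_1=\ve^{-2}e^{-2\beta_1t/(3\ve^2)}$. Note that $k_0\le k_1$ and that $k_1$ is bounded in $L^1(0,T)$.

\step3 {\it The velocity.} Differentiate \eqref{veq} in time and test with $\dot v$. This gives
\[
\frac12\frac d{dt}\|\dot v\|^2+\nu\|\na\dot v\|^2\ls\|\dot v\|_{L^4}^2+Xy+\ve^2\|\dot\Phi^\ve\|_{H^2}\|\dot v\|_{L^3}.
\]
Here $\ve^2\|\dot\Phi^\ve\|_{H^2}\ls y+\ve^2(k_0+l)$, and $\ve^4(k_0+l)^2\ls(k_0+l^2)Y^2$. Therefore
\begin{equation}\label{vdot}
\frac d{dt}\|\dot v\|^2\ls(k_0+l^2)Y^2.
\end{equation}

We add \eqref{ndot}, \eqref{vdot} and the inequality $\frac d{dt}\|(n,v)\|^2\le y^2$, and integrate in time. For small $\eta$, \eqref{pq2} allows us to absorb the terms containing $\|\na\dot n\|^2$. Thus
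\[
Y(t)^2\ls y(0)^2+\ve+\int_0^t(k_1+l^2)Y^2dt',
\]
and Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
At $t=0$ we have $n=c^\ve-c$ and $-\Delta\psi=\ve^{-2}\rho^\ve$, so $X(0)\ls e_2$. Then \eqref{neq}--\eqref{force} give $y(0)\ls e_2+\ve^{1/2}$. By Lemma \ref{ell} and Proposition \ref{dt},
\[
X+y\le C(e_2+\ve^{1/2})\quad\text{as long as}\quad X+y\le\eta_2.
\]
Choose $\eta_0$ and $\ve_0$ so that this bound is at most $\eta_2/2$. By continuity, the solution exists and obeys the bound on all of $[0,T]$. With Proposition \ref{applem} this gives \eqref{main3} and \eqref{bounds}.

Finally, let $e_2=O(\ve^{1/2})$, and fix $t\in(0,T]$ with $\Delta\Phi(t)|_{\p\Om}\not\equiv0$. Put
\[
F=\ve^{-2}\rho^\ve(t)+\Delta\Phi(t)=-\Delta(\Phi^\ve-\Phi)(t)\in H^2.
\]
By \eqref{main3} and Lemma \ref{ILlem}, $\|F\|=O(\ve^{1/2})$. By (EN), $F=\Delta\Phi(t)$ on $\p\Om$. The trace inequality
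\[
\|F\|_{L^2(\p\Om)}\ls\|F\|^{3/4}\|F\|_{H^2}^{1/4}
\]
then forces $\|F\|_{H^2}\gtrsim\ve^{-3/2}$. Since $\Delta\Phi(t)\in H^2$, we conclude that $\|\rho^\ve(t)\|_{H^2}\gtrsim\ve^{1/2}$ for small $\ve$.
\end{proof}

\appendix
\section{The construction of weak solutions}\label{appA}

We use the standard regularization and compactness method; compare \cite{FS} for blocking boundary conditions. Here $\ve$ is fixed, the constants may depend on it, and the superscript $\ve$ is omitted.

\step1 {\it Approximation.} Let $S_k=e^{\Delta/k}$, where $\Delta$ is the Dirichlet Laplacian. Replace the Poisson equation by $-\ve^2\Delta\Phi_k=S_k^2\rho_k$. Project the momentum equation and the initial velocity on the first $k$ Stokes eigenfunctions. Take smooth positive initial concentrations, equal to $\Gamma_i$ near $\p\Om$, that converge in $L^1$ with convergent entropies and satisfy $\|S_k(\rho_k(0)-\rho(0))\|\le1/k$.

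For fixed $k$, every $C^m$ norm of $\na\Phi_k$ and $u_k$ is controlled by $1+\|c_k\|_{L^1}+\|u_k\|$. A strong solution with positive concentrations therefore exists as long as this quantity stays bounded. It satisfies \eqref{EI} with equality for the energy $E_k$ whose electric part is
\[
\frac1{2\ve^2}\|(-\Delta)^{-1/2}S_k\rho_k\|^2\ge\frac{\ve^2}2\|\na(\Phi_k-\Phi_W)\|^2.
\]
Moreover $\limsup_kE_k(0)\le E(0)$.

\step2 {\it Uniform bounds.} Since $\|\Phi_k\|_{H^2}\le C(1+\|S_k\rho_k\|)$,
\[
\int\na\rho_k\cdot\na\Phi_k=\frac{\|S_k\rho_k\|^2}{\ve^2}-\int_{\p\Om}\Bigl(\sum_iz_i\gamma_i\Bigr)\mathbf n\cdot\na\Phi_k\,dS\ge\frac{\|S_k\rho_k\|^2}{2\ve^2}-C.
\]
We expand the dissipation using this bound, and estimate the transport term in \eqref{EI} by $C\|\sqrt{c_k}\|_{L^4}^2\|u_k\|$. This gives
\[
\frac{dE_k}{dt}+C^{-1}\bigl(\|\na\sqrt{c_k}\|^2+\|\sqrt{c_k}\na\Phi_k\|^2+\|\Phi_k\|_{H^2}^2+\|\na u_k\|^2\bigr)\le C(1+E_k)^3.
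\]
We obtain bounds uniform in $k$ on an interval $[0,T_0]$, where $T_0$ depends on the data only through an upper bound for $E(0)$.

\step3 {\it Passage to the limit.} The sequence $c_k$ is bounded in $L^2_{T_0}(W^{1,1})$ and in $L^{5/3}_{t,x}$, and $u_k$ is bounded in $L^2_{T_0}(H^1_0)$ and in $L^{10/3}_{t,x}$. The ionic fluxes and the force are bounded in $L^1_{t,x}$. By the Aubin-Lions-Simon lemma, along a subsequence, $c_k$ converges in $L^p_{t,x}$ for $p<5/3$ and $u_k$ converges in $L^p_{t,x}$ for $p<10/3$.

Since $L^{3/2}(\Om)\subset H^{-1}$, it follows that $\Phi_k$ converges in $L^2_{T_0}(H^1)$. Along a further subsequence, $E_k(s)\to E(s)$ for almost every $s$. These convergences identify the weak $L^2$ limits of $\na\sqrt{c_k}$ and $\sqrt{c_k}\na\Phi_k$, and allow us to pass to the limit in the equations. Weak continuity in time follows from the equations and the energy bound. Inequality \eqref{EI} follows by lower semicontinuity.

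\step4 {\it Continuation.} Under the hypotheses of Theorem \ref{thm1}, Proposition \ref{stab} bounds $E$ on any interval of existence $[0,T']\subset[0,T]$, uniformly in $T'$. Restarting the construction finitely many times, we reach $T$.

If $N=2$ and the initial concentrations are bounded above and below, we omit $S_k$ and approximate the data in $L^2$ with uniform bounds. Lemma \ref{maxp} gives \eqref{bounds}, with $\lambda$ independent of $k$ and $\ve$. The right-hand side in Step 2 can then be replaced by $C(1+E_k)$. The approximations are thus global, and Step 3 yields a weak solution on $[0,T]$ satisfying \eqref{bounds}, with no smallness assumption.

\begin{thebibliography}{99}

\bibitem{Br} Y. Brenier, Convergence of the Vlasov-Poisson system to the incompressible Euler equations, {\it Comm. Partial Differential Equations}, {\bf 25} (2000), 737-754.

\bibitem{CI} P. Constantin and M. Ignatova, On the Nernst-Planck-Navier-Stokes system, {\it Arch. Ration. Mech. Anal.}, {\bf 232} (2019), 1379-1428.

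\bibitem{CIL1} P. Constantin, M. Ignatova and F.-N. Lee, Nernst-Planck-Navier-Stokes systems far from equilibrium, {\it Arch. Ration. Mech. Anal.}, {\bf 240} (2021), 1147-1168.

\bibitem{CIL2} P. Constantin, M. Ignatova and F.-N. Lee, Interior electroneutrality in Nernst-Planck-Navier-Stokes systems, {\it Arch. Ration. Mech. Anal.}, {\bf 242} (2021), 1091-1118.

\bibitem{FS} A. Fischer and J. Saal, Global weak solutions in three space dimensions for electrokinetic flow processes, {\it J. Evol. Equ.}, {\bf 17} (2017), 309-333.

\bibitem{GLMS} I. Gasser, C. D. Levermore, P. A. Markowich and C. Schmeiser, The initial time layer problem and the quasineutral limit in the semiconductor drift-diffusion model, {\it European J. Appl. Math.}, {\bf 12} (2001), 497-512.

\bibitem{JP} A. J\"ungel and Y.-J. Peng, A hierarchy of hydrodynamic models for plasmas. Quasi-neutral limits in the drift-diffusion equations, {\it Asymptot. Anal.}, {\bf 28} (2001), 49-73.

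\bibitem{Li} F. Li, Quasineutral limit of the electro-diffusion model arising in electrohydrodynamics, {\it J. Differential Equations}, {\bf 246} (2009), 3620-3641.

\bibitem{Pe} Y.-J. Peng, Boundary layer analysis and quasi-neutral limits in the drift-diffusion equations, {\it M2AN Math. Model. Numer. Anal.}, {\bf 35} (2001), 295-312.

\bibitem{Ru} I. Rubinstein, {\it Electro-diffusion of ions}, SIAM Studies in Applied Mathematics, {\bf 11}, SIAM, Philadelphia, 1990.

\bibitem{SCH} Z. Song, X. Cao and H. Huang, Electro-neutral models for dynamic Poisson-Nernst-Planck system: 2D case, arXiv:1806.08228.

\bibitem{WJ} S. Wang and L. Jiang, Quasi-neutral limit and the initial layer problem of the electro-diffusion model arising in electro-hydrodynamics, {\it Nonlinear Anal. Real World Appl.}, {\bf 59} (2021), Paper No. 103266.

\bibitem{ZZ} P. Zhang and Y. Zhang, Quasi-neutral limit of Nernst-Planck-Navier-Stokes system, arXiv:2401.16680.

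\end{thebibliography}
\end{document}
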